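\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{mathpazo}
\usepackage{microtype}
\usepackage[a4paper,margin=31mm]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\kk}{\kappa}
\newcommand{\kN}{\kappa_{\mathrm{Niel}}}
\newcommand{\X}{\mathcal X}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\con}{\rightsquigarrow}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}

\title[Kazhdan constants for almost minimal generating sets]
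{Small Kazhdan Constants for Minimal and Almost\\
Minimal Generating Sets of Linear Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Gamma\le\GL_n(F)$ be an infinite finitely generated linear group over
any field, and let $d$ be its least number of generators.  Gelander,
Lubotzky and Yao showed that generating sets with at most $d+2$ elements
can have arbitrarily small Kazhdan constant, and asked whether $d$ elements
suffice.  We prove that $d+1$ elements always suffice, and that $d$ suffice
when $d\ge3n^2$.  In particular, their question has a positive answer for a
finite-index subgroup of every such $\Gamma$.  Our generating sets are
obtained by Nielsen moves from an arbitrary given one, and an example shows
that in this setting the extra generator cannot always be dropped.  We also
obtain the bound $d+1$ for acylindrically hyperbolic groups and the optimal
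bound $d$ for torsion-free word-hyperbolic groups.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

The Kazhdan constant of a finite generating set $S$ of a group $\Gamma$ is
\[
 \kk(\Gamma,S)=\inf_{\pi}\ \inf_{\|\xi\|=1}\ \max_{s\in S}\|\pi(s)\xi-\xi\|,
\]
where $\pi$ runs over the unitary representations without nonzero invariant
vectors.  It is positive exactly when $\Gamma$ has property~$(T)$.  Write
$d(\Gamma)$ for the least number of generators of $\Gamma$, and for
$r\ge d(\Gamma)$ set
\[
 \kk_{\le r}(\Gamma)=\inf\{\kk(\Gamma,S):\langle S\rangle=\Gamma,\ |S|\le r\}.
\]
The statement $\kk_{\le r}(\Gamma)=0$ becomes stronger as $r$ decreases.
Following \cite{GLY}, we call the case $r=d(\Gamma)$ the \emph{minimal}
statement.

We shall work with a finer invariant.  A \emph{Nielsen move} on a tuple
permutes its entries, inverts one of them, or multiplies one of them, on
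either side, by a word in the others.  For a generating tuple
$\mathbf s=(s_1,\ldots,s_r)$, let $\kN(\Gamma,\mathbf s)$ be the infimum of
the Kazhdan constants of all tuples obtained from $\mathbf s$ by finitely
many such moves.  Clearly $\kk_{\le r}(\Gamma)\le\kN(\Gamma,\mathbf s)$.

The first Kazhdan groups whose constants are not bounded away from zero
were found by Gelander and \.{Z}uk \cite{GZ}.  Osin \cite{Osin} showed that
no infinite word-hyperbolic group has a uniform constant, while Osin and
Sonkin \cite{OS} built infinite groups that do.  Lubotzky and Yao \cite{LY}
ruled out a uniform constant for all infinite finitely generated linear
groups, using generating sets of unbounded size.  Yao \cite{Yao} proved the
minimal statement for $\SL_n(\Z)$, $n\ge3$.  Gelander, Lubotzky and Yao
\cite{GLY} then proved $\kk_{\le d(\Gamma)+2}(\Gamma)=0$ for every infinite
finitely generated linear group, and asked whether the minimal statement
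holds for all of them.

We lower their bound by one in general, and reach the minimal bound for all
but finitely many values of $d(\Gamma)$ in each dimension.

\begin{theorem}\label{thm:main}
Let $\Gamma$ be an infinite finitely generated subgroup of $\GL_n(F)$,
where $F$ is any field, and put $d=d(\Gamma)$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item We have $\kk_{\le d+1}(\Gamma)=0$.  In fact
      $\kN(\Gamma,(s_1,\ldots,s_r,1))=0$ for every generating tuple
      $(s_1,\ldots,s_r)$.
\item If $d\ge3n^2$, then $\kk_{\le d}(\Gamma)=0$.  In fact, whatever the
      value of $d$, we have $\kN(\Gamma,\mathbf s)=0$ for every generating
      tuple $\mathbf s$ of length at least $3n^2$.
\end{enumerate}
\end{theorem}

Both parts come from one criterion, in which no generator is added.  It
asks only that some generator be superfluous for the Zariski topology.

\begin{theorem}[Zariski-redundant tuples]\label{thm:criterion}
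Let $\mathbf s=(s_1,\ldots,s_r)$ generate a group $\Gamma$.  Suppose that
$\Gamma$ has a finite-dimensional linear representation $\rho$, over some
field, such that $\rho(\Gamma)$ is not virtually solvable and
$\rho(\langle s_1,\ldots,s_{r-1}\rangle)$ is Zariski dense in
$\rho(\Gamma)$.  Then $\kN(\Gamma,\mathbf s)=0$.
\end{theorem}

\begin{corollary}\label{cor:virtual}
Every infinite finitely generated linear group has a finite-index subgroup
$\Gamma'$ with $\kk_{\le d(\Gamma')}(\Gamma')=0$.  In $\SL_n(\Z)$, $n\ge3$,
every principal congruence subgroup of level at least $3$ has this
property.
\end{corollary}

The extra entry in the Nielsen form of Theorem~\ref{thm:main}(i) is
necessary.

\begin{theorem}\label{thm:obstruction}
There are an infinite linear group $\Gamma$ with property~$(T)$ and a
generating pair $\mathbf s$ such that all pairs Nielsen equivalent to
$\mathbf s$ have the same Kazhdan constant.  In particular,
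$\kN(\Gamma,\mathbf s)>0$.
\end{theorem}

We do not settle the minimal question in the range $2\le d<3n^2$.
Theorem~\ref{thm:obstruction} is not a counterexample to it, since the
group may have other Nielsen classes of generating pairs.  It does show
that a positive answer cannot be reached by applying Nielsen moves to an
arbitrary minimal generating tuple.  See Remark~\ref{rem:open} for the
remaining cases.

The bound $d+2$ is also proved in \cite{GLY} for non-elementary convergence
groups.  Acylindrically hyperbolic groups are left open there, because the
argument needs a compact boundary.  Ours does not, and in
Section~\ref{sec:hyperbolic} we obtain the following.

\begin{theorem}[Hyperbolic extension]\label{thm:hyperbolic}
Let $\Gamma$ be infinite and finitely generated, and put $d=d(\Gamma)$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\Gamma$ acts isometrically on a geodesic Gromov hyperbolic space
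      with two independent loxodromic elements, then
      $\kk_{\le d+1}(\Gamma)=0$.
\item If $\Gamma$ is a subgroup of a torsion-free word-hyperbolic group,
      then $\kk_{\le d}(\Gamma)=0$.
\end{enumerate}
\end{theorem}

Part (i) covers acylindrically hyperbolic groups, and hence non-elementary
convergence groups \cite{Sun}.  Part (ii) gives the minimal statement for
the torsion-free cocompact lattices in $\mathrm{Sp}(n,1)$.

\subsection{Sketch of proof}\label{subsec:sketch}
As in \cite{Yao,GLY}, it is enough to find, for each $M$, a generating
tuple $(t,y_0,\ldots,y_{r-2})$ whose conjugates $t^jy_it^{-j}$,
$0\le j\le M$, form a free basis of a subgroup.  The group then has a coset
space containing a long segment which is shifted by $t$ and fixed pointwise
by the $y_i$.

In \cite{GLY} a Schottky pair is adjoined, and each old generator $s$ is
replaced by a product $u^Nsv^N$, with $u,v$ in the Schottky group.  We keep
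these two-sided corrections, as well as the idea of separating them by
powers of $t$.  What is new is that the auxiliary pair is made out of the
given generators.

Write $\Delta=\langle s_1,\ldots,s_{r-1}\rangle$.  The topological Tits
alternative provides a projective representation in which $\Delta$ is
strongly irreducible and has biproximal elements.  We first use $\Delta$ to
make $s_r$ biproximal, and then use the new $s_r$ to make $s_1$ biproximal.
The second move changes $\Delta$, but for infinitely many choices of an
exponent it preserves strong irreducibility
(Lemma~\ref{lem:persistence}).  Call the new first entry $a$, and let
$a^\pm$ be its attracting and repelling flags.  We can now correct the last
entry a second time.  This gives an element $t$ for which the flags
$t^ja^{\pm}$, $j\in\Z$, are pairwise opposite.

Next, $s_2$ is replaced by $y_0=a^Ns_2a^N$, which contracts towards the
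same flags as $a^N$.  From this point on $a$ is no longer needed as a tool.
It is corrected by means of $t$ and $y_0$, along with all remaining
entries.  As $N\to\infty$, the elements $t^jy_it^{-j}$ contract towards
distinct members of the family $(t^ja^\pm)$, and ordinary ping-pong
applies.  Only finitely many flags are involved, so neither boundary maps
nor relative ping-pong are required.

\section{The dynamical and algebraic input}\label{sec:input}

\paragraph{\textbf{Dynamical terminology.}}
An \emph{opposition space} for a group $\Gamma$ is a Hausdorff space $\X$
with an action of $\Gamma$ by homeomorphisms and a symmetric
$\Gamma$-invariant relation $\pitchfork$ which is open in $\X\times\X$ and
disjoint from the diagonal.  Related points are called \emph{opposite}.
For subsets, $A\pitchfork B$ means that each point of $A$ is opposite to
each point of $B$.

For a sequence $(g_N)$ in $\Gamma$ and $p,q\in\X$, we write
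\[
 g_N\con(p,q)
\]
if every point opposite to $q$ has a neighborhood on which $g_N\to p$
uniformly, and every point opposite to $p$ has a neighborhood on which
$g_N^{-1}\to q$ uniformly.  In that case $g_N^{-1}\con(q,p)$, and
$hg_Nh^{-1}\con(hp,hq)$ for $h\in\Gamma$.

An element $g$ is \emph{loxodromic} with \emph{poles} $g^+,g^-$ if
$g^+\pitchfork g^-$ and $g^N\con(g^+,g^-)$.  Its conjugate $hgh^{-1}$ is
then loxodromic with poles $hg^\pm$.  A subgroup $\Delta\le\Gamma$ is
\emph{separating} if for all finite $\Phi,\Psi\subset\X$ there is
$g\in\Delta$ with $g\Phi\pitchfork\Psi$.  Finally, a tuple
$(s_1,\ldots,s_r)$ with $r\ge3$ is \emph{prepared} if
\begin{equation}\label{eq:prepared}
 s_1\text{ is loxodromic},\qquad
 s_1^-\pitchfork s_2s_1^+,\qquad
 \langle s_1,\ldots,s_{r-1}\rangle\text{ is separating}.
\end{equation}

\begin{lemma}[Independent bridges]\label{lem:bridges}
Let $\Delta\le\Gamma$ be separating and let $w\in\Delta$ be loxodromic.
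Given $s\in\Gamma$ and finite sets $E\subset\Gamma$, $\Psi\subset\X$, there
are $\Delta$-conjugates $u,v$ of $w$ such that
\[
 u^-\pitchfork sv^+,\qquad
 u^+\pitchfork gv^-\quad(g\in E),\qquad
 \{u^+,v^-\}\pitchfork\Psi.
\]
\end{lemma}

\begin{proof}
Choose $v$ so that $v^-$ is opposite to $\Psi$.  Then choose $u$ so that
both of its poles are opposite to the finite set
$\Psi\cup Ev^-\cup\{sv^+\}$.
\end{proof}

\paragraph{\textbf{Projective flags.}}
Let $V$ be a vector space of finite dimension at least two over a local
field $k$.  Let $\mathcal I(V)$ be the space of flags $p=(\ell_p,H_p)$,
where $\ell_p$ is a line contained in a hyperplane $H_p$.  It is an
opposition space for $\PGL(V)$ under the relation
\[
 p\pitchfork q\quad\Longleftrightarrow\quad
 \ell_p\not\subset H_q\ \text{ and }\ \ell_q\not\subset H_p.
\]
Denote by $[p,q]\in\mathbb P(\End V)$ the class of the rank-one maps with
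image $\ell_p$ and kernel $H_q$.

An element $g\in\PGL(V)$ is \emph{biproximal} if lifts of $g$ and of
$g^{-1}$ each have a simple eigenvalue whose absolute value exceeds that of
all the others.  Such an eigenvalue lies in $k$.  The corresponding
eigenlines and invariant hyperplanes form opposite flags $g^+,g^-$,
characterized by
\begin{equation}\label{eq:rank-one}
 g^N\longrightarrow[g^+,g^-],\qquad g^{-N}\longrightarrow[g^-,g^+]
 \qquad\text{in }\mathbb P(\End V).
\end{equation}
A subgroup is \emph{strongly irreducible} if all its finite-index subgroups
are irreducible on $V$.  We use the same words for a group acting through a
homomorphism to $\PGL(V)$.

\begin{lemma}\label{lem:flags}
The following hold in $\mathcal I(V)$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item A biproximal element $g$ is loxodromic with poles $g^\pm$.
\item Let $u,v$ be biproximal and let $s\in\PGL(V)$.  If
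      $u^-\pitchfork sv^+$ and $u^+\pitchfork v^-$, then $g_N=u^Nsv^N$ is
      biproximal for large $N$, and $g_N^+\to u^+$, $g_N^-\to v^-$.
\item A strongly irreducible subgroup $\Delta\le\PGL(V)$ is separating.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $x=(\ell,\ker\varphi)$ be opposite to $g^-$.  The first limit in
\eqref{eq:rank-one} gives $g^N\ell\to\ell_{g^+}$, and the second gives
$\ker(\varphi\circ g^{-N})\to H_{g^+}$.  Both limits are uniform on a
compact neighborhood of $x$.  The same applies to $g^{-1}$.

(b) Since $u^-\pitchfork sv^+$, the products of the rank-one limits are
nonzero, and
\[
 g_N\to[u^+,u^-]\,s\,[v^+,v^-]=[u^+,v^-],\qquad
 g_N^{-1}\to[v^-,v^+]\,s^{-1}[u^-,u^+]=[v^-,u^+].
\]
Since $u^+\pitchfork v^-$, each limit has one simple nonzero eigenvalue,
and its other eigenvalues vanish.  The assertion follows from the
continuity of eigenvalues and of the spectral projection belonging to a
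simple eigenvalue.

(c) Let $\Delta^\circ$ be the intersection of $\Delta$ with the identity
component of its Zariski closure.  It has finite index in $\Delta$, so it
acts irreducibly on $V$, and it is an irreducible space in the Zariski
topology.  For a line $\ell$ and a hyperplane $H$, each of the conditions
$g\ell\not\subset H$ and $g^{-1}\ell\not\subset H$ therefore defines a
nonempty open subset of $\Delta^\circ$.  Finitely many such subsets have a
common point.
\end{proof}

The next lemma allows us to alter a generator of a strongly irreducible
group and still use that group afterwards.

\begin{lemma}[Persistence of strong irreducibility]\label{lem:persistence}
Let $\langle s_1,\ldots,s_m\rangle\le\PGL(V)$ be strongly irreducible and
contain a biproximal element.  Let $g\in\PGL(V)$ be such that $g^Ns_1g^N$
is biproximal for all large $N$.  Then
\[
 \Delta_N=\langle g^Ns_1g^N,s_2,\ldots,s_m\rangle
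\]
is strongly irreducible for infinitely many $N\ge1$.
\end{lemma}

\begin{proof}
Lift $g,s_1,\ldots,s_m$ to $\GL(V)$ and work with the groups generated by
the lifts.  Put $e=\dim V$.  In the free group of rank $m$, let $F_0$ be
the intersection of the finitely many subgroups of index at most $e$.

The values at $(s_1,\ldots,s_m)$ of the words in $F_0$ form an irreducible
group containing a biproximal element.  Its commutant is a division algebra
which preserves an eigenline, so it equals $k$.  By the density theorem the
group spans $\End V$.  Choose $w_1,\ldots,w_{e^2}\in F_0$ whose values form
a basis.  For $h\in\GL(V)$, let $D(h)$ be the determinant, relative to this
basis, of the family
\[
 w_j(hs_1h,s_2,\ldots,s_m),\qquad 1\le j\le e^2.
\]
Then $D$ is a regular function with $D(1)=1$.  For each $N_0\ge1$, the
Zariski closure of the semigroup $\{g^N:N\ge N_0\}$ is a group, and so it
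contains $1$.  Hence there are arbitrarily large $N$ with $D(g^N)\ne0$.

Fix such an $N$ for which $g^Ns_1g^N$ is biproximal.  Every subgroup of
index at most $e$ in $\Delta_N$ contains the image of $F_0$, and is
therefore irreducible.  Let $\Delta'$ be any normal subgroup of finite
index in $\Delta_N$.  By Clifford's theorem, $V$ is a semisimple
$\Delta'$-module and $\Delta_N$ permutes its isotypic components.  There
are at most $e$ of these, so the stabilizer of a component is irreducible
on $V$.  Thus $V$ is isotypic.  Some positive power of $g^Ns_1g^N$ lies in
$\Delta'$ and has a simple eigenvalue, which forces the multiplicity to be
one.  So $\Delta'$ is irreducible.
\end{proof}

We need the following form of the topological Tits alternative of
Breuillard and Gelander \cite[Theorem~4.3]{BG}.  It is stated in
\cite[Theorem~7.6]{GG} and is also the starting point of \cite{GLY}.  For
small $\varepsilon$, the $(r,\varepsilon)$-very proximal elements provided
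there are biproximal; see \cite[Lemma~3.2]{BG}.

\begin{proposition}[Projective Tits input]\label{prop:tits}
Let $K$ be a finitely generated field, let $\mathbf H$ be a linear
algebraic $K$-group with non-solvable identity component, and let
$\Delta\le\mathbf H(K)$ be a finitely generated Zariski-dense subgroup.
Then $K$ embeds in a local field $k$ over which there is a strongly
irreducible algebraic representation $\mathbf H(k)\to\PGL(V)$ sending some
element of $\Delta$ to a biproximal transformation.
\end{proposition}

\begin{proposition}[Preparation]\label{prop:preparation}
Under the hypotheses of Theorem~\ref{thm:criterion}, $\Gamma$ has an
opposition space for which $\mathbf s$ is Nielsen equivalent to a prepared
tuple.
\end{proposition}

\begin{proof}
Put $\Delta=\langle s_1,\ldots,s_{r-1}\rangle$.  Let $K$ be the field
generated by the matrix entries of $\rho(\Gamma)$, and let $\mathbf H$ be
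the common Zariski closure of $\rho(\Gamma)$ and $\rho(\Delta)$.  Then
$\mathbf H^\circ$ is not solvable.  In particular $\Delta$ is not cyclic,
so $r\ge3$.

Apply Proposition~\ref{prop:tits} to $\rho(\Delta)$.  As
$\rho(\Gamma)\le\mathbf H(k)$, the whole group $\Gamma$ acts on
$\mathcal I(V)$.  The Zariski closure of a finite-index subgroup of
$\rho(\Delta)$ contains $\mathbf H^\circ$, so $\Delta$ is strongly
irreducible.  It contains a biproximal element, and it is separating by
Lemma~\ref{lem:flags}(c).

Take biproximal $u,v\in\Delta$ from Lemma~\ref{lem:bridges}, with $s=s_r$
and $E=\{1,s_1^{-1},s_2^{-1}\}$.  By Lemma~\ref{lem:flags}(b) and the
openness of opposition, for large $L$ the element $g=u^Ls_rv^L$ is
biproximal and
\[
 g^-\pitchfork s_1g^+,\qquad g^-\pitchfork s_2g^+.
\]
By the first relation and Lemma~\ref{lem:flags}(b), $a_N=g^Ns_1g^N$ is
biproximal for large $N$, and $a_N^\pm\to g^\pm$.  By the second,
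$a_N^-\pitchfork s_2a_N^+$ for large $N$.  Lemma~\ref{lem:persistence}
provides such an $N$ for which $\langle a_N,s_2,\ldots,s_{r-1}\rangle$ is
strongly irreducible, and hence separating.  Thus
$(a_N,s_2,\ldots,s_{r-1},g)$ is prepared.  It arises from $\mathbf s$ by
Nielsen moves: first replace $s_r$ by $g$, and then $s_1$ by $a_N$.
\end{proof}

\section{The quasi-regular estimate}\label{sec:window}

The following estimate is \cite[Lemma~3.1]{GLY}, which extends
\cite[Lemma~2.1]{Yao}.  We give a short proof for completeness.

\begin{lemma}\label{lem:window}
Let $\Gamma=\langle t,Y\rangle$ with $Y$ finite, and suppose that
$H=\langle t^jyt^{-j}:y\in Y,\ 0\le j\le M\rangle$ has infinite index.
Then
\begin{equation}\label{eq:window}
 \kk(\Gamma,\{t\}\cup Y)\le\sqrt{\frac2{M+1}}.
\end{equation}
The same bound holds if $H$ is instead assumed to be a nontrivial free
group.
\end{lemma}

\begin{proof}
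The representation $\ell^2(\Gamma/H)$ has no nonzero invariant vector.  Put
\[
 f=\frac1{M+1}\sum_{j=0}^M\delta_{t^{-j}H},\qquad \xi=\sqrt f,
\]
so that $\xi$ is a unit vector.  For $y\in Y$ and $0\le j\le M$ we have
$yt^{-j}H=t^{-j}(t^jyt^{-j})H=t^{-j}H$, so $y\xi=\xi$.  The inequality
$(\sqrt\alpha-\sqrt\beta)^2\le|\alpha-\beta|$ gives
$\|t\xi-\xi\|_2^2\le\|tf-f\|_1\le2/(M+1)$.

If $H$ is a nontrivial free group of finite index, then $\Gamma$ does not
have property~$(T)$ \cite[Theorem~1.7.1]{BHV}, and the left side of
\eqref{eq:window} is zero.
\end{proof}

\section{Ping-pong with finitely many points}\label{sec:pingpong}

In this section and the next, $\X$ is any opposition space for $\Gamma$.
The first lemma is a version for sequences of the sandwich lemma of
\cite{GLY}.

\begin{lemma}[Two-sided products]\label{lem:sandwich}
Suppose that $g_N\con(p,q)$ and $h_N\con(p',q')$, and let $s\in\Gamma$
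satisfy $q\pitchfork sp'$.  Then $g_Nsh_N\con(p,q')$.
\end{lemma}

\begin{proof}
Let $x\pitchfork q'$.  Choose a neighborhood $W$ of $x$ on which
$h_N\to p'$ uniformly, and a neighborhood $W'$ of $sp'$ on which $g_N\to p$
uniformly.  For large $N$ we have $sh_NW\subset W'$, so $g_Nsh_N\to p$
uniformly on $W$.  Since $p'\pitchfork s^{-1}q$, the same argument applies
to $h_N^{-1}s^{-1}g_N^{-1}$.
\end{proof}

\begin{lemma}[Ping-pong]\label{lem:pingpong}
Let $m\ge2$, and suppose that $g_{i,N}\con(p_i,q_i)$ for $1\le i\le m$,
where the $2m$ points $p_i,q_i$ are pairwise opposite.  Then, for large
$N$, the elements $g_{1,N},\ldots,g_{m,N}$ freely generate a free group.
\end{lemma}

\begin{proof}
Choose pairwise disjoint neighborhoods $U_x$ of the $2m$ points $x$.  Take
them so small that $g_{i,N}\to p_i$ uniformly on $U_x$ whenever $x\ne q_i$,
and $g_{i,N}^{-1}\to q_i$ uniformly on $U_x$ whenever $x\ne p_i$.  For
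large $N$,
\[
 g_{i,N}U_x\subset U_{p_i}\quad(x\ne q_i),\qquad
 g_{i,N}^{-1}U_x\subset U_{q_i}\quad(x\ne p_i).
\]
Call $q_i$ the source and $p_i$ the target of $g_{i,N}$, and exchange these
names for $g_{i,N}^{-1}$.  Given a nonempty reduced word, let $x'$ be the
target of its leftmost letter.  Choose one of the $2m$ points, say $x$,
different from $x'$ and from the source of the rightmost letter.  The word
sends $U_x$ into $U_{x'}$, so it is not the identity.
\end{proof}

\section{Corrections inside a Nielsen class}\label{sec:corrections}

Fix a prepared generating tuple $\mathbf s=(s_1,\ldots,s_r)$ of $\Gamma$.
Put
\[
 \Delta=\langle s_1,\ldots,s_{r-1}\rangle,\qquad a=s_1,\qquad b=s_2,
\]
and list the entries $s_1,s_3,\ldots,s_{r-1}$ as $z_1,\ldots,z_{r-2}$.
Note that $z_1=a$.

\begin{lemma}[The shift]\label{lem:shift}
There is $t\in\Delta s_r\Delta$ such that
\begin{enumerate}[label=\textup{(\roman*)}]
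\item the points $t^ja^\epsilon$, indexed by
      $(j,\epsilon)\in\Z\times\{+,-\}$, are pairwise opposite;
\item $t^ma^-\pitchfork z_it^{-m}a^+$ for all $m\ge1$ and $1\le i\le r-2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:bridges} with $w=a$, $s=s_r$,
$E=\{1,z_1,\ldots,z_{r-2}\}$ and $\Psi=\{a^+,a^-\}$.  By
Lemma~\ref{lem:sandwich}, $t_L=u^Ls_rv^L\con(u^+,v^-)$.  As opposition is
open, $u^+$ and $v^-$ have neighborhoods $U^+$ and $U^-$ such that
\begin{equation}\label{eq:neighborhoods}
 U^+\pitchfork\Psi,\qquad U^+\pitchfork z_iU^-\quad(1\le i\le r-2).
\end{equation}
Since $u^+\pitchfork v^-$, we may shrink them so that $t_L\to u^+$
uniformly on $U^+$ and $t_L^{-1}\to v^-$ uniformly on $U^-$.  The two
points of $\Psi$ are opposite to $u^+$ and $v^-$.  Hence, for large $L$,
the element $t=t_L$ satisfies
\[
 t(U^+\cup\Psi)\subset U^+,\qquad t^{-1}(U^-\cup\Psi)\subset U^-.
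\]
Therefore $t^m\Psi\subset U^+$ and $t^{-m}\Psi\subset U^-$ for every
$m\ge1$.  Now \eqref{eq:neighborhoods} gives (ii), and also
$t^m\Psi\pitchfork\Psi$.  Together with $a^+\pitchfork a^-$ and the
invariance of opposition, this gives (i).
\end{proof}

Fix such a $t$ and an integer $M\ge1$.  Put $m_i=i(M+1)$ for
$0\le i\le r-2$, and define
\begin{equation}\label{eq:corrected}
 \begin{aligned}
 y_0(N)&=a^Nba^N,\\
 y_i(N)&=\bigl(t^{m_i}y_0(N)t^{-m_i}\bigr)\,z_i\,
         \bigl(t^{-m_i}y_0(N)t^{m_i}\bigr),\qquad 1\le i\le r-2.
 \end{aligned}
\end{equation}

\begin{proposition}[A free family of conjugates]\label{prop:free}
For every $N$, the tuple $(t,y_0(N),\ldots,y_{r-2}(N))$ is Nielsen
equivalent to $\mathbf s$.  For large $N$, the elements
\[
 t^jy_i(N)t^{-j},\qquad 0\le i\le r-2,\quad 0\le j\le M,
\]
freely generate a free group.
\end{proposition}

\begin{proof}
We pass from $\mathbf s$ to the new tuple in three steps, followed by a
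permutation.  First replace $s_r$ by $t$, using words in the other entries.
Next replace $b$ by $y_0(N)$, using the entry $a$.  Finally replace each
$z_i$, including $z_1=a$, by $y_i(N)$, using the entries $t$ and $y_0(N)$.

By \eqref{eq:prepared} we have $a^-\pitchfork ba^+$, so
Lemma~\ref{lem:sandwich} gives $y_0(N)\con(a^+,a^-)$.  Hence, for $i\ge1$,
\[
 t^{m_i}y_0(N)t^{-m_i}\con(t^{m_i}a^+,t^{m_i}a^-),\qquad
 t^{-m_i}y_0(N)t^{m_i}\con(t^{-m_i}a^+,t^{-m_i}a^-).
\]
Lemma~\ref{lem:shift}(ii) allows a second use of
Lemma~\ref{lem:sandwich}, which gives
$y_i(N)\con(t^{m_i}a^+,t^{-m_i}a^-)$.  As $m_0=0$, this formula holds for
$i=0$ as well.  Conjugating, we obtain
\[
 t^jy_i(N)t^{-j}\con\bigl(t^{j+m_i}a^+,\ t^{j-m_i}a^-\bigr).
\]
Because $0\le j\le M$, each of the maps $(i,j)\mapsto j+m_i$ and
$(i,j)\mapsto j-m_i$ is injective.  By Lemma~\ref{lem:shift}(i), the
$2(r-1)(M+1)$ limit points are pairwise opposite, and
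Lemma~\ref{lem:pingpong} applies.
\end{proof}

\begin{corollary}\label{cor:prepared}
If a generating tuple $\mathbf s$ of $\Gamma$ is Nielsen equivalent to a
prepared tuple, then $\kN(\Gamma,\mathbf s)=0$.
\end{corollary}

\begin{proof}
Proposition~\ref{prop:free} and Lemma~\ref{lem:window} give
$\kN(\Gamma,\mathbf s)\le\sqrt{2/(M+1)}$ for every $M$.
\end{proof}

\section{Proof of the theorems on vanishing}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Combine Proposition~\ref{prop:preparation} with
Corollary~\ref{cor:prepared}.
\end{proof}

For Theorem~\ref{thm:main}(ii) we need to know that long tuples satisfy the
criterion.  In characteristic zero, redundancy of long tuples is studied by
Cantat, Dupont and Martin-Baillon \cite{CDM} and by Cohen and Vigdorovich
\cite{CV}.  We are free to pass to a quotient, and this permits a short
argument which allows any characteristic and any number of components.

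We use Helly's theorem in the following form \cite{Ivanov}: in a
$\mathrm{CAT}(0)$ space of topological dimension at most $m$, finitely many
convex sets have a common point provided that any $m+1$ or fewer of them
do.  Its application to fixed-point sets follows Farb \cite{Farb}.

\begin{proposition}[Short dense subsets]\label{prop:short}
Let $\Gamma\le\GL_n(F)$ be an infinite group with property~$(T)$, and let
$S$ be a finite generating set.  There are a subset $S'\subseteq S$ with
$|S'|<3n^2$ and a linear representation $\rho$ of $\Gamma$ such that
$\rho(\Gamma)$ is not virtually solvable and $\rho(\langle S'\rangle)$ is
Zariski dense in $\rho(\Gamma)$.
\end{proposition}

\begin{proof}
We may take $F$ algebraically closed.  The action of $\Gamma$ on the direct
sum of the composition factors of $F^n$ has nilpotent kernel.  Its image is
infinite, because an infinite Kazhdan group is not amenable.  Replacing
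$\Gamma$ by this image, we may assume that $F^n$ is completely reducible.
Let $\mathbf G$ be the Zariski closure of $\Gamma$.  Then $\mathbf G^\circ$
is reductive and nontrivial.  Its dense subgroup
$\Gamma\cap\mathbf G^\circ$ has finite abelianization, by property~$(T)$.
So $\mathbf G^\circ$ is semisimple, of dimension at most $n^2-1$ and rank
at most $n-1$.  We build $S'$ in three steps.

\smallskip
\emph{An infinite subgroup.}
By Proposition~\ref{prop:tits}, the field of entries of $\Gamma$ embeds in
a local field $k$ in such a way that $\Gamma$ is not relatively compact in
$\GL_n(k)$.  The group $\GL_n(k)$ acts isometrically, with compact
stabilizers, on a complete $\mathrm{CAT}(0)$ space of dimension at most
$n^2$, namely its symmetric space or its extended Bruhat--Tits building.
The fixed-point sets of the elements of $S$ are convex and have empty
intersection.  By Helly's theorem, some $S'\subseteq S$ with
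$|S'|\le n^2+1$ has no common fixed point.  Finite groups fix a point, so
$\langle S'\rangle$ is infinite.

\smallskip
\emph{A normal identity component.}
Let $\mathbf N$ be the identity component of the Zariski closure of
$\langle S'\rangle$; thus $\dim\mathbf N\ge1$.  If some $s\in S$ does not
normalize $\mathbf N$, add $s$ to $S'$.  The new identity component
contains both $\mathbf N$ and $s\mathbf Ns^{-1}$, so it has larger
dimension.  After at most $n^2-2$ additions, $\mathbf N$ is normal in
$\mathbf G$.  It is then semisimple, with $l$ simple factors for some
$1\le l\le n-1$.

\smallskip
\emph{The components.}
Let $\mathbf C$ be the centralizer of $\mathbf N$ in $\mathbf G$, a closed
normal subgroup.  The quotient $\mathbf G/\mathbf N\mathbf C$ embeds in the
outer automorphism group of $\mathbf N$, and hence in the symmetry group of
its Dynkin diagram.  Since $6(n-1)\le2^{n+1}$, its order is at most
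\[
 6^l\,l!\le\bigl(6(n-1)\bigr)^{n-1}\le2^{n^2-1}.
\]
It is generated by the image of $S$, so it is generated by the images of at
most $n^2-1$ elements of $S$.  Add these to $S'$.

\smallskip
Now $|S'|\le3n^2-2$, and the Zariski closure of $\langle S'\rangle$ maps
onto the linear algebraic group $\mathbf G/\mathbf C$.  This group is not
virtually solvable, since $\mathbf N$ maps to it with finite kernel.  Take
for $\rho$ the map $\Gamma\to\mathbf G/\mathbf C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Without property~$(T)$ all Kazhdan constants vanish, so assume that
$\Gamma$ has property~$(T)$.  Then $\Gamma$ is not virtually solvable.
Theorem~\ref{thm:criterion}, applied to the given representation and the
tuple $(s_1,\ldots,s_r,1)$, proves (i).

If $\mathbf s$ has length at least $3n^2$, reorder it so that the subset
$S'$ of Proposition~\ref{prop:short} appears among the entries before the
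last one.  Theorem~\ref{thm:criterion} then proves (ii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:virtual}]
Again we may assume property~$(T)$.  A finitely generated linear group is
residually finite.  By a theorem of Mann and Segal \cite{MS}, a finitely
generated residually finite group whose finite-index subgroups need only
boundedly many generators is virtually solvable.  Hence there is a
finite-index subgroup $\Gamma'$ with $d(\Gamma')\ge3n^2$, and
Theorem~\ref{thm:main}(ii) applies to it.

Now let $\Gamma'\le\SL_n(\Z)$ be the principal congruence subgroup of level
$m\ge3$.  It maps onto the additive group $\mathfrak{sl}_n(\mathbb F_p)$
for each prime $p$ dividing $m$, so $d(\Gamma')\ge n^2-1$.  It is
torsion-free, so a single member of a minimal generating set generates an
infinite subgroup.  Starting from this member, run the second step of the
proof of Proposition~\ref{prop:short}.  It ends with $\mathbf N=\SL_n$.
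The last addition raises the dimension by at least two, because $\SL_n$ has
no closed subgroup of codimension one when $n\ge3$.  Thus at most $n^2-2$
of the generators already generate a Zariski-dense subgroup, and
Theorem~\ref{thm:criterion} applies.
\end{proof}

\section{A Nielsen class with a uniform constant}\label{sec:obstruction}

We prove Theorem~\ref{thm:obstruction} by constructing an infinite linear
Kazhdan group which is the quotient of the free group $F_2$ by a
characteristic subgroup.  We use the classical double cover of the sphere
by the torus.  The same geometry underlies the relation between $\Aut(F_2)$
and the four-strand braid group, from which Chen, Lubotzky and Tiep
\cite{CLT} obtained finite simple characteristic quotients of $F_2$.

Let $R$ be the kernel of $F_2\to H_1(F_2;\Z/2\Z)$.  It is characteristic of
index four.

\begin{lemma}\label{lem:finite-orbit}
For every two-generated group $\Lambda$, there is $N\triangleleft R$ such
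that $R/N\cong\Lambda$ and the orbit of $N$ under $\Aut(F_2)$ is finite.
\end{lemma}

\begin{proof}
Identify $F_2$ with the fundamental group of
$T=(\R^2\setminus\Z^2)/\Z^2$.  Then $R$ corresponds to the cover
$\widetilde T=(\R^2\setminus\Z^2)/2\Z^2$.  The quotient of $\R^2/2\Z^2$ by
$\pm1$ is a sphere, and the quotient map is branched at the four points of
$\Z^2/2\Z^2$.  Remove the images of the three nonzero ones to obtain a
thrice-punctured sphere $P$, and let $f:\widetilde T\to P$ be the natural
map.

The homomorphism $f_*:R\to\pi_1(P)$ is onto.  Indeed, the inclusion
$\widetilde T\subset\widetilde T\cup\{0\}$ is surjective on fundamental
groups.  Moreover, $0$ is the only preimage of its image in $P$, so loops
based at that image lift to loops in $\widetilde T\cup\{0\}$.  Since
$\pi_1(P)$ is free of rank two, there is an epimorphism
$\psi:\pi_1(P)\to\Lambda$.  Put $N=\ker(\psi\circ f_*)$.

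The linear action of $\GL_2(\Z)$ on $\R^2$ descends to compatible actions
on $T$, $\widetilde T$ and $P$.  In particular $\GL_2(\Z)$ acts on $R$ by
outer automorphisms, and so it permutes the normal subgroups of $R$.  The
mapping class group of $P$ is finite.  Hence a finite-index subgroup of
$\GL_2(\Z)$ induces only inner automorphisms of $\pi_1(P)$, and this
subgroup preserves $N$.  Thus the $\GL_2(\Z)$-orbit of $N$ is finite.

By Nielsen's theorem, the action on $T$ identifies $\GL_2(\Z)$ with
$\operatorname{Out}(F_2)$.  Every automorphism of $F_2$ therefore sends $N$
to an $F_2$-conjugate of a member of this finite orbit.  A normal subgroup
of $R$ has at most four such conjugates.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:obstruction}]
Apply Lemma~\ref{lem:finite-orbit} to the two-generated group $\SL_3(\Z)$.
Let $N_1,\ldots,N_m$ be the orbit of $N$.  Each $N_j$ is normal in $R$ with
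quotient isomorphic to $\SL_3(\Z)$.  Put
\[
 K_j=N_1\cap\cdots\cap N_j,\qquad \Gamma=F_2/K_m.
\]
The subgroup $R/K_m$ has index four in $\Gamma$, maps onto $\SL_3(\Z)$, and
embeds in $\SL_3(\Z)^m$.  So $\Gamma$ is infinite and linear.

For $j\ge2$, the kernel $K_{j-1}/K_j$ of $R/K_j\to R/K_{j-1}$ is isomorphic
to a normal subgroup of $R/N_j\cong\SL_3(\Z)$.  By the normal subgroup
theorem \cite{Margulis}, such a subgroup is finite or has finite index.  In
either case it has property~$(T)$.  Property~$(T)$ is preserved by
extensions \cite[Section~1.7]{BHV}, so by induction $R/K_m$ has it, and
hence so does $\Gamma$.

Let $\mathbf s$ be the image of a basis of $F_2$.  Since $K_m$ is
characteristic, every automorphism of $F_2$ descends to $\Gamma$.  A pair
Nielsen equivalent to $\mathbf s$ is therefore the image of $\mathbf s$
under an automorphism of $\Gamma$, and it has the same Kazhdan constant.
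\end{proof}

\begin{remark}[The remaining cases]\label{rem:open}
We do not know whether $\kk_{\le2}(\Gamma)=0$ for the group just
constructed.  For $d\ge3$, Theorem~\ref{thm:criterion} links the minimal
question to a known problem on Nielsen moves.  Gelander \cite{Gelander}
conjectured that a Zariski-dense tuple of length at least three in a
connected simple complex algebraic group is Nielsen equivalent to a tuple
with a Zariski-dense proper subtuple.  Cohen and Vigdorovich \cite{CV}
showed that this would follow from Wiegold's conjecture on finite simple
groups.  Either conjecture thus implies the minimal statement for every
finitely generated $\Gamma$ with $d(\Gamma)\ge3$ that has a Zariski-dense
representation in such a group.  For the analogous redundancy problem in
compact Lie groups, see the recent preprint \cite{Compact}.
\end{remark}

\section{A nonlinear extension: actions on hyperbolic spaces}
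\label{sec:hyperbolic}

Let $\Gamma$ act isometrically on a geodesic Gromov hyperbolic space $Y$,
which need not be proper.  We refer to \cite{DSU} for the standard facts
below.  The boundary $\partial Y$ is an opposition space, with
$p\pitchfork q$ meaning $p\ne q$.  A loxodromic isometry has north--south
dynamics on $\partial Y$, so it is loxodromic in the sense of
Section~\ref{sec:input}.  Two loxodromic isometries are \emph{independent}
if they have no pole in common.

A subgroup containing two independent loxodromic isometries has no finite
orbit on $\partial Y$.  Neumann's lemma \cite[Lemma~2.3]{Neumann} says that
a group acting without finite orbits can move any finite set off any other.
Such a subgroup is therefore separating.  We also need the analogue of
Lemma~\ref{lem:flags}(b).

\begin{lemma}\label{lem:hyperbolic-closing}
Let $u,v$ be loxodromic isometries and let $s$ be an isometry.  If
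$u^-\ne sv^+$ and $u^+\ne v^-$, then $g_N=u^Nsv^N$ is a loxodromic isometry
for large $N$, and $g_N^+\to u^+$, $g_N^-\to v^-$.
\end{lemma}

\begin{proof}
Fix $o\in Y$.  The Gromov products $(u^{-N}o\,|\,sv^No)_o$ are bounded,
because $u^-\ne sv^+$.  Hence
\[
 (g_No\,|\,u^No)_o=\operatorname{dist}(o,u^No)-(u^{-N}o\,|\,sv^No)_o
 \longrightarrow\infty,
\]
so $g_No\to u^+$.  In the same way $g_N^{-1}o\to v^-$.  As $u^+\ne v^-$,
the products $(g_No\,|\,g_N^{-1}o)_o$ are bounded, while
$\operatorname{dist}(o,g_No)\to\infty$.  By the local-to-global principle,
for large $N$ the broken geodesic through the points $g_N^jo$, $j\in\Z$, is
a quasigeodesic with constants independent of $N$.  So $g_N$ is loxodromic,
and $g_N^\pm$ has the same limit as $g_N^{\pm1}o$.
\end{proof}

\begin{proposition}\label{prop:hyperbolic}
Let $\mathbf s=(s_1,\ldots,s_r)$ generate $\Gamma$.  If
$\Delta=\langle s_1,\ldots,s_{r-1}\rangle$ contains two independent
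loxodromic isometries of $Y$, then $\kN(\Gamma,\mathbf s)=0$.
\end{proposition}

\begin{proof}
The group $\Delta$ is not cyclic, so $r\ge3$.  Let $w\in\Delta$ be a
loxodromic isometry.  Since $\Delta$ does not fix $w^+$, we may reorder its
generators so that $s_1w^+\ne w^+$.  Choose a neighborhood $W$ of $w^+$
with $s_1W\cap W=\varnothing$.

Apply Lemma~\ref{lem:bridges} with $s=s_r$, $E=\{1\}$ and $\Psi=\{w^-\}$,
and then Lemma~\ref{lem:hyperbolic-closing}.  We obtain a loxodromic
isometry $g\in\Delta s_r\Delta$ whose poles differ from $w^-$.  For large
$L$, both poles of $a=w^Lgw^{-L}\in\Delta s_r\Delta$ lie in $W$.  Then
$a^-\ne s_1a^+$, and $a$ is independent from $s_1as_1^{-1}$.  So the tuple
$(a,s_1,\ldots,s_{r-1})$ is prepared, and Corollary~\ref{cor:prepared}
applies.
\end{proof}

Pairs require a different argument, because Nielsen moves preserve the
commutator up to conjugacy and inversion.  Following an idea of Yao
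\cite{Yao}, we keep the commutator fixed and let its conjugates take part
in the ping-pong.

\begin{proposition}\label{prop:pairs}
If $\Gamma=\langle a,b\rangle$ is a noncyclic subgroup of a torsion-free
word-hyperbolic group $G$, then $\kN(\Gamma,(a,b))=0$.
\end{proposition}

\begin{proof}
Every nontrivial $g\in G$ is loxodromic on $\X=\partial G$.  The stabilizer
of either pole is the maximal cyclic subgroup $C(g)$ containing $g$, and
$C(g)$ is malnormal.  Put
\[
 c=a^{-1}b^{-1}ab,\qquad p=a^+,\qquad q=b^{-1}a^-.
\]
If $c$ fixed $p$ or $q$, then $a$ and $b^{-1}ab$ would lie in one maximal
cyclic subgroup.  Malnormality would give $b\in C(a)$, and $\Gamma$ would
be cyclic.  So $c\ne1$, and $p,q$ are not poles of $c$.  Also, if
$ga^+=a^-$ for some $g\in G$, then $gag^{-1}\in C(a)$, so $g\in C(a)$ and
$ga^+=a^+$, which is absurd.  Thus $p$ and $q$ lie in different orbits.

The group $\langle c\rangle$ acts freely and properly discontinuously on
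$\X\setminus\{c^\pm\}$, and $ap=p\ne q$.  We can therefore choose disjoint
neighborhoods $U^+$ of $p$ and $U^-$ of $q$ such that, with
$U=U^+\cup U^-$ and $D=\X\setminus U$,
\[
 c^mU\subset D\quad(m\ne0),\qquad aU^+\cap U^-=\varnothing.
\]
For large $L$, the element $t=a^Lb$ maps $\X\setminus U^-$ into $U^+$.
Equivalently, $t^{-1}$ maps $\X\setminus U^+$ into $U^-$.  Note that
$c=a^{-1}t^{-1}at$.

Given $M\ge1$, put $y=tat^M$ and $c_j=t^{-j}ct^j$.  The pair $(t,y)$ is
Nielsen equivalent to $(a,b)$, and
\[
 (t^{j+1}yt^{-j-1})^{-1}(t^jyt^{-j})=c_{M-1-j},\qquad 0\le j<M.
\]
Hence
$H=\langle t^jyt^{-j}:0\le j\le M\rangle
  =\langle y,c_0,\ldots,c_{M-1}\rangle$.  Define
\[
 D_j=t^{-j}D\quad(0\le j<M),\qquad D_*=U^+\cup t^{1-M}U^-.
\]
For $0\le j<M$ we have $t^jD_*\subset U$, and $t^jD_i\subset U$ if $i\ne j$.
So these $M+1$ nonempty sets are pairwise disjoint, and every nonzero power
of $c_j$ sends all of them other than $D_j$ into $D_j$.

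If $x\notin t^{1-M}U^-$, then $t^Mx\in U^+$, so $at^Mx\notin U^-$ and
$yx\in U^+$.  It follows that $y^{-1}$ maps $\X\setminus U^+$ into
$t^{1-M}U^-$, which is a subset of $U^-$.  Hence every nonzero power of $y$
sends each $D_j$ into $D_*$.  By the ping-pong lemma for subgroups, $H$ is
free of rank $M+1$.  Apply Lemma~\ref{lem:window} and let $M\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hyperbolic}]
Let $(s_1,\ldots,s_d)$ be a minimal generating tuple.  For (i), apply
Proposition~\ref{prop:hyperbolic} to $(s_1,\ldots,s_d,1)$.

For (ii), if $d=1$ then $\Gamma\cong\Z$ does not have property~$(T)$.  The
case $d=2$ is Proposition~\ref{prop:pairs}.  If $d\ge3$, minimality shows
that $\langle s_1,s_2\rangle$ is not cyclic.  So $s_1$ and $s_2$ are
independent loxodromic isometries of a Cayley graph of the ambient group,
and Proposition~\ref{prop:hyperbolic} applies to $(s_1,\ldots,s_d)$.
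\end{proof}

\end{document}
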